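\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{\mathcal{R}}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\repart}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}

\title{Sharp perturbation theorems for eventually positive semigroups}
\author{Claude}
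\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We ask when eventual positivity of a $C_0$-semigroup survives bounded
  perturbations of its generator $A$. With no further hypothesis, it survives
  all positive rank-$1$ perturbations only if the semigroup is positive. For a
  class containing all real analytic semigroups, it survives all small real
  perturbations if and only if the spectral bound is a dominant, algebraically
  simple pole and the domains of $A$ and $A'$ are dominated by the leading
  eigenvectors. For self-adjoint $A$ we find the exact stability radius.
  Stability under small positive perturbations is characterised by a resolvent
  condition when the domain of $A^2$ is dominated, and the exponent $2$ is
  optimal. In particular, arbitrarily small positive perturbations can destroy
  uniform eventual strong positivity.
\end{abstract}

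\section{Introduction}

A positive $C_0$-semigroup on a Banach lattice $E$ stays positive when a bounded
positive operator $B$ is added to its generator $A$. For \emph{eventually
positive} semigroups, whose theory goes back to \cite{DGKa,DGKb}, the
corresponding question was taken up by Daners and Gl\"uck \cite{DG}. They proved
that an individually eventually strongly positive real semigroup whose spectral
bound is a pole cannot stay eventually positive under all $B\ge0$ unless it is
positive \cite[Theorem~2.3]{DG}; see \cite{SA} for matrix powers. They also
showed that small $B\geq 0$ yield individually eventually strongly positive
semigroups if the \emph{resolvent} of $A$ is uniformly eventually strongly
positive, $D(A)$ lies in a suitable principal ideal $E_u$, and some spectral and
regularity assumptions hold \cite[Theorems~4.2 and~4.4]{DG}. They left open
whether assumptions on the eventual positivity of the semigroup itself suffice.

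Later, Arora and Gl\"uck \cite[Section~5]{AGirr} treated a special class of
positive perturbations. Arora and Mui \cite{AM} handled non-positive, and even
unbounded, perturbations of ultracontractive semigroups; for bounded $B$ they
require $BE_u\subseteq E_u$. These stability results are sufficient conditions.
Our aim is to find conditions that are also necessary.

In Section~\ref{sec:losing} we remove all standing hypotheses from
\cite[Theorem~2.3]{DG}. We then show that stability under small real
perturbations forces a rigid spectral structure, and we construct a uniformly
eventually strongly positive self-adjoint semigroup which is unstable under
small positive perturbations. Section~\ref{sec:eigen} studies the perturbed
leading eigenvectors. In Section~\ref{sec:semigroups} we characterise stability
under small real perturbations (Theorem~\ref{thm:real}) and under small positive
ones (Theorem~\ref{thm:positive}). We also compute the stability radius of a
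self-adjoint generator (Theorem~\ref{thm:radius}) and extend
\cite[Theorem~4.9]{DG} so that it covers a biharmonic operator on $L^2$ in all
dimensions (Theorem~\ref{thm:interpolation}). The appendix contains the lemma on
rank-$1$ perturbations behind our necessary conditions.

Two limitations should be stated. Unlike \cite{AM}, we consider bounded
perturbations only. Moreover, if $D(A^2)$ is not dominated by the leading
eigenvector, we have no characterisation for positive perturbations of infinite
rank, only a sufficient condition.

\paragraph*{Preliminaries}
Throughout, $E\neq\{0\}$ is a complex Banach lattice and $A$ generates a
$C_0$-semigroup on $E$. We write $\spb(A)$ for the spectral bound,
$\Res(\lambda,A)=(\lambda-A)^{-1}$, and
$(y\otimes\psi)f=\langle\psi,f\rangle y$. The spectral bound is \emph{dominant}
if it lies in $\sigma(A)$ and all other spectral values have smaller real part.
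An operator is \emph{real} if it commutes with complex conjugation. Inequalities
between operators refer to the lattice order, and $f>0$ means $0\neq f\ge0$.

For $u\ge0$ the principal ideal $E_u=\{f\colon |f|\le cu\text{ for some }c\}$
carries the gauge norm $\|\cdot\|_u$, and $u$ is a \emph{quasi-interior point} if
$E_u$ is dense. We write $f\gg_u0$ if $f\ge cu$ for some $c>0$, and $T\gg_u0$ if
$Tf\gg_u0$ for all $f>0$. A functional $\varphi$ is \emph{strictly positive} if
$\langle\varphi,f\rangle>0$ for all $f>0$. For $T\in\calL(E)$, the closed graph
theorem shows that $TE\subseteq E_u$ implies $T\in\calL(E,E_u)$, and that
$T'E'\subseteq E'_\varphi$ implies $\|Tf\|\le C\langle\varphi,|f|\rangle$. All
$L^2$-spaces are taken over $\sigma$-finite measure spaces.

We call $(e^{tA})_{t\ge0}$ \emph{stably differentiable} if for each
$B\in\calL(E)$ there is $t>0$ with $e^{t(A+B)}E\subseteq D(A)$. Analytic
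semigroups have this property. It implies, for each $n$ and all large $t$, that
$e^{t(A+B)}$ maps into $D((A+B)^n)$ and its dual maps into $D((A'+B')^n)$.
Indeed, $e^{t(A+B)}$ is then the product of $\Res(\lambda,A+B)^n$ and a bounded
operator commuting with it.

\paragraph*{Notions of eventual positivity}
The semigroup is \emph{individually eventually positive} if for each $f>0$ there
is $t_0$ with $e^{tA}f\ge0$ for all $t\ge t_0$. It is \emph{individually
eventually strongly positive with respect to $u$} if the same holds with
$e^{tA}f\gg_u0$. We say \emph{uniformly} if $t_0$ does not depend on $f$. The
following condition occurs often:
\begin{enumerate}
\item[(P)] $A$ is real, $\spb(A)\in\bbR$, and
  $e^{-t\spb(A)}e^{tA}\to v\otimes\varphi$ in operator norm as $t\to\infty$,
  where $v$ is a quasi-interior point and $\varphi$ is strictly positive.
\end{enumerate}
A real, eventually norm continuous semigroup satisfies (P) as soon as $\spb(A)$
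is a dominant pole of the resolvent whose spectral projection has this form. We
use four known facts.
\begin{enumerate}[(F1)]
\item If the semigroup is individually eventually positive and
  $\sigma(A)\ne\emptyset$, then $\spb(A)\in\sigma(A)$ \cite[Theorem~7.6]{DGKa}.
\item In that case $(\lambda-\spb(A))\dist(\Res(\lambda,A)f,E_+)\to0$ as
  $\lambda\downarrow\spb(A)$, for each $f\ge0$ \cite[Corollary~7.3]{DGKa}. So
  if $\spb(A)$ is a pole, the leading Laurent coefficient is positive.
\item If $TE\subseteq E_u$ and $T'E'\subseteq E'_\varphi$ with $\varphi$
  strictly positive, then $T^4$ is compact \cite[Corollary~2.3]{DGunif}.
\item If (P) holds and $e^{t_0A}E\subseteq E_v$ for some $t_0\geq 0$, then the
  semigroup is individually eventually strongly positive with respect to $v$. It
  is uniformly so if also $(e^{t_0A})'E'\subseteq E'_\varphi$; see
  \cite[Theorem~5.2]{DGKb} and \cite[Theorem~3.1]{DGunif}.
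\end{enumerate}
To see (F4) directly, let $\spb(A)=0$ and $P=v\otimes\varphi$. Factor $e^{tA}-P$
as $e^{t_0A}(e^{(t-t_0)A}-P)$, respectively as
$e^{t_0A}(e^{(t-2t_0)A}-P)e^{t_0A}$. This bounds $\|e^{tA}f-Pf\|_v$ by
$o(1)\|f\|$, respectively by $o(1)\langle\varphi,|f|\rangle$.

\section{Losing eventual positivity under perturbations}
\label{sec:losing}

Testing with rank-$1$ operators is an idea from \cite[Section~2]{DG}, where
their range is spanned by an eigenvector. We have no eigenvector to start from
and work instead with the functions
\[
  F_{w,\psi}(z):=\langle\psi,\Res(z,A)w\rangle ,
\]
using Lemma~\ref{lem:rank-one} from the appendix.

\subsection{Large perturbations}

\begin{theorem}\label{thm:large}
  For every $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $E$ the following assertions
  are equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $(e^{t(A+B)})_{t\ge0}$ is individually eventually positive for every
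    positive rank-$1$ operator $B$.
  \item $(e^{tA})_{t\ge0}$ is positive.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The Dyson--Phillips series shows that (ii) implies (i). Assume (i). After
  rescaling, $\|e^{tA}\|\le M$ for all $t$. Put
  $Q_\lambda=\lambda\Res(\lambda,A)$, so that $\|Q_\lambda^k\|\le M$ for
  $\lambda>0$ and $k\in\bbN$. Fix $f>0$ and $\psi\ge0$ with
  $\langle\psi,f\rangle=1$, and let
  \[
    \delta=(4M\|\psi\|)^{-1},\qquad U=\{w\ge0\colon\|w-f\|<\delta\}.
  \]
  Since $Q_\lambda\to I$ strongly, there is $\lambda_0>0$ with
  \begin{equation}\label{eq:half}
    \repart\langle\psi,Q_\lambda^kw\rangle\ge\tfrac12
    \qquad(w\in U,\ \lambda\ge\lambda_0,\ k=0,1,2).
  \end{equation}

  \emph{Step 1: for $w\in U$, the function $F=F_{w,\psi}$ is real on
  $(0,\infty)$.} We have $zF(z)\to a:=\langle\psi,w\rangle>0$ as $z\to\infty$ in
  the sector $|\arg z|\le\pi/4$. So for large $\alpha>0$, on the circle
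  $|z-\alpha a|=\alpha a/2$,
  \[
    |z(1-\alpha F(z))-(z-\alpha a)|=\alpha|zF(z)-a|<|z-\alpha a|.
  \]
  By Rouch\'e's theorem, $\alpha F=1$ has a solution with positive real part.
  Lemma~\ref{lem:rank-one}, applied to $\alpha w\otimes\psi$, gives a real
  $\mu_\alpha>0$ with $F(\mu_\alpha)=1/\alpha$. Thus the real analytic function
  $\operatorname{Im}F$ has uncountably many zeros in $(0,\infty)$, so it
  vanishes.

  \emph{Step 2: $Q_\mu U\subseteq E_+$ for $\mu\ge\lambda_0$.} By
  \eqref{eq:half}, $F>0$ and $F'<0$ on $[\lambda_0,\infty)$. So $\mu$ is the
  largest real solution of $F/F(\mu)=1$. Lemma~\ref{lem:rank-one}, applied to
  $F(\mu)^{-1}w\otimes\psi$, yields $\Res(\mu,A)w\otimes\Res(\mu,A)'\psi\ge0$.
  Evaluating at $w$ gives $F(\mu)\Res(\mu,A)w\ge0$.

  \emph{Step 3: iteration.} Choose $g\in D(A)$ with $(M+1)\|f-g\|<\delta/2$, and
  $\tau>0$ with $M\tau\|Ag\|<\delta/2$. From
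  $Q_\mu^kg-g=\mu^{-1}\sum_{j=1}^kQ_\mu^jAg$ we get $\|Q_\mu^kf-f\|<\delta$
  whenever $k\le\tau\mu$. By Step~2 and induction, $Q_\mu^kf\in U$ for
  $\mu\ge\lambda_0$ and $k\le\tau\mu$. Hence
  $e^{tA}f=\lim_nQ_{n/t}^nf\ge0$ for $0<t\le\tau$.

  So the orbit of every positive vector is positive for a short time. If
  $[0,t_0]$ were a maximal bounded interval on which $e^{tA}f\ge0$, we could
  extend it by applying this to $e^{t_0A}f$. This proves (ii).
\end{proof}

\subsection{Small perturbations}

The next theorem needs no spectral, smoothing or regularity assumption. Its
domination conclusion may be compared with \cite{AGind}, where
$D(A)\subseteq E_u$ is characterised by individual maximum and anti-maximum
principles.

\begin{theorem}\label{thm:necessary}
  Let $A$ be real and $\varepsilon>0$. Suppose that $(e^{t(A+B)})_{t\ge0}$ is
  individually eventually positive for every real $B\in\calL(E)$ of finite rank
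  with $\|B\|<\varepsilon$. Then $\spb(A)$ is a dominant pole of the resolvent,
  its spectral projection is $v\otimes\varphi$ with $v,\varphi\ge0$, and
  \begin{equation}\label{eq:dom}
    D(A)\subseteq E_v,\qquad D(A')\subseteq E'_\varphi .
  \end{equation}
\end{theorem}

Note that \eqref{eq:dom} makes $v$ a quasi-interior point and $\varphi$ strictly
positive, since $D(A)$ is dense and $D(A')$ separates the points of $E$.

\begin{proof}
  Write $R(z)=\Res(z,A)$.

  \emph{Step 1: $\sigma(A)\ne\emptyset$.} Otherwise take $w,\psi\ge0$ with
  $\langle\psi,w\rangle>0$. Then $F=F_{w,\psi}$ is entire and non-constant. By
  Picard's theorem it takes the value $-1/\alpha$ for some $\alpha>0$ with
  $\alpha\|w\|\|\psi\|<\varepsilon$. Lemma~\ref{lem:rank-one} gives
  $\mu\in\bbR$ with $F(\mu)=-1/\alpha$ and $-R(\mu)w\otimes R(\mu)'\psi\ge0$.
  Testing with $w$ and $\psi$ gives $-F(\mu)^2\ge0$, a contradiction. By (F1) we
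  may now assume $\spb(A)=0\in\sigma(A)$.

  \emph{Step 2: every spectral value is a pole with spectral projection of
  finite rank.} Since $\|R(\lambda)\|\ge1/\lambda$ for $\lambda>0$, there are
  real $w_0,\psi_0$ with $\|w_0\|\|\psi_0\|<\varepsilon$ such that
  $F_0=F_{w_0,\psi_0}$ exceeds $1$ somewhere on $(0,\infty)$. This function is
  real analytic and tends to $0$ at infinity, and it has at most countably many
  critical values. After dividing $w_0$ by a suitable number greater than $1$,
  the largest real solution $\mu>0$ of $F_0=1$ therefore satisfies
  $F_0'(\mu)<0$.

  If $(w,\psi)$ is real and close to $(w_0,\psi_0)$, then $F=F_{w,\psi}$ and
  $F'$ are uniformly close to $F_0$ and $F_0'$ on $[\mu,\infty)$. Hence
  $F<F(\mu)$ on $(\mu,\infty)$ and $\|w\|\|\psi\|<\varepsilon F(\mu)$.
  Lemma~\ref{lem:rank-one}, applied to $F(\mu)^{-1}w\otimes\psi$, gives
  \[
    R(\mu)w\otimes R(\mu)'\psi\ge0 .
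  \]
  Changing the signs of both $w_0$ and $\psi_0$ if necessary, we have
  $u:=R(\mu)w_0>0$ and $\chi:=R(\mu)'\psi_0>0$. Taking $\psi=\psi_0$ and
  $w=w_0\pm h$ shows that $|R(\mu)h|\le u$ for all small real $h$. So
  $R(\mu)E\subseteq E_u$, and likewise $R(\mu)'E'\subseteq E'_\chi$. The latter
  makes $\chi$ strictly positive, because $R(\mu)$ is injective. By (F3),
  $R(\mu)^4$ is compact, and the claim follows.

  \emph{Step 3: $0$ is dominant and algebraically simple.} Let $P_z$ be the
  spectral projection for $z\in\sigma(A)$, and let $\delta>0$ be small. If
  $i\beta\in\sigma(A)$ with $\beta\in\bbR\setminus\{0\}$, take
  $B=\delta(P_{i\beta}+P_{-i\beta})$. If $\dim P_0E\ge2$, choose a real basis of
  $P_0E$ in which $A$ is strictly upper triangular with $(1,2)$-entry $a\ge0$.
  Let $B$ vanish on $\ker P_0$ and act on $P_0E$ by the matrix whose only
  non-zero entries are $b_{11}=b_{12}=b_{22}=\delta$ and $b_{21}=-\delta$.

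  In both cases $B$ is real and of finite rank. The spectrum of $A+B$ in the
  open right half-plane is $\{\delta\pm i\beta\}$, respectively
  $\{\delta\pm i\sqrt{\delta(a+\delta)}\}$. This contradicts (F1). So $0$ is
  dominant and $P_0=v\otimes\varphi$. By (F2) we may take $v,\varphi\ge0$.

  \emph{Step 4: domination.} Let $x\in D(A)$ be real with
  $\langle\varphi,x\rangle=0$ and $\|Ax\|\|\varphi\|<\varepsilon$, and put
  $B=-Ax\otimes\varphi$. As $F_{-Ax,\varphi}=0$, formula~\eqref{eq:rank-one}
  gives $\sigma(A+B)\subseteq\sigma(A)$ and
  \[
    z\Res(z,A+B)=zR(z)+(x-zR(z)x)\otimes\varphi\to(v+x)\otimes\varphi
    \qquad(z\to0).
  \]
  By (F2), $v+x\ge0$. The same holds for $-x$, so $|x|\le v$. Hence
  $D(A)\subseteq E_v$. Similarly, let $\xi\in D(A')$ be real with
  $\langle\xi,v\rangle=0$ and $\|v\|\|A'\xi\|<\varepsilon$. Then
  $B=-v\otimes A'\xi$ leads to the residue $v\otimes(\varphi+\xi)$, and so
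  $|\xi|\le\varphi$.
\end{proof}

By \cite[Example~2.4]{DG}, small positive perturbations can destroy individual
eventual positivity. We now show that uniformity does not prevent this, even if
it holds for the resolvent too. A self-adjoint example on $\ell^2$ with a rapidly
decaying leading eigenvector was recently used for another purpose in \cite{Do}.

\begin{example}\label{ex:sharp}
  On $H=\ell^2(\bbN\times\{1,2,3\})$ there are a self-adjoint $A$ with compact
  resolvent and a compact self-adjoint $B\ge0$ with these properties:
  \begin{enumerate}[(a)]
  \item (P) holds with $\spb(A)=0$ and $\varphi=v$, and
    $\Res(\lambda,A)\ge\frac12v\otimes v$ for $0<\lambda\le1$.
  \item $D((I-A)^\alpha)\subseteq H_v$ for every real $\alpha>2$. In particular,
    by (F4), $(e^{tA})_{t\ge0}$ is uniformly eventually strongly positive with
    respect to $v$.
  \item If $0<\varepsilon<\frac12$ and $e_n$ is a canonical unit vector, then
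    $e^{t(A+\varepsilon B)}e_n$ is not positive for any $t>0$.
  \end{enumerate}
  Let $\tau_j=16^{-j^2}$ and $v_{(j,i)}=c\,4^{-j}\tau_j^2$, where $c>0$ is such
  that $\|v\|=1$. Put $P=v\otimes v$ and
  \[
    T=\begin{bmatrix}2&1&0\\1&2&1\\0&1&2\end{bmatrix},\qquad
    D=\bigoplus_{j\ge1}\tau_jT,\qquad G=P+(I-P)D(I-P).
  \]
  Then $D$ and $G$ are compact, self-adjoint and positive definite,
  $\|D\|\le\frac14$ and $0\le Dv\le\frac14v$. Define $A=I-G^{-1}$.

  (a) The kernel of $A$ is spanned by $v$, and the rest of the spectrum lies in
  $(-\infty,-3]$. So (P) holds. Moreover,
  \[
    G-D=P-v\otimes Dv-Dv\otimes v+\langle Dv,v\rangle P\ge\tfrac12P ,
  \]
  whence $\Res(\lambda,A)=\sum_{k\ge0}(1-\lambda)^kG^{k+1}\ge G\ge\frac12P$.

  (b) Since $(G-D)H\subseteq H_v$ and $DH_v\subseteq H_v$, each $G^k-D^k$ maps
  $H$ into $H_v$. By symmetry, $\|(G^k-D^k)e_n\|\le C_kv_n$. Let $n=(j,i)$ and
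  $0<\beta\le1$. The spectral theorem gives
  $\|G^\beta e_n\|\le\|Ge_n\|^\beta\le C\tau_j^\beta$. The vector $D^2e_n$ is
  supported in the $j$-th block and has entries $O(\tau_j^2)$. Therefore
  \[
    \|G^{2+\beta}e_n\|\le C'(\tau_j^{2+\beta}+v_n)\le C''v_n,
  \]
  which means that $G^{2+\beta}H\subseteq H_v$.

  (c) For $n\in\bbN\times\{1,2,3\}$ choose pairwise disjoint infinite sets
  $J_n\subseteq\bbN$ such that $2^{-j}\le v_n$ for $j\in J_n$. Let
  \[
    B_0=\sum_n\sum_{j\in J_n}2^{-j}e_{(j,1)}\otimes e_n,\qquad B=B_0+B_0^*.
  \]
  Then $B$ is compact, $\|B\|\le2$ and $B_0^*H\subseteq H_v$. The operator
  $L=I-A-\varepsilon B$ is self-adjoint and positive definite, and
  $L^{-1}=\sum_k(\varepsilon GB)^kG\ge\frac12P$.

  We claim that $0\le x\in D(L^3)$ implies $Lx\ge0$. Using
  $y=\varepsilon GBy+GLy$ for $y=x,Lx,L^2x$, we obtain
  \[
    x=\varepsilon GBx+\varepsilon G^2BLx+G^3(\varepsilon BL^2x+L^3x)
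    \in\varepsilon DB_0x+\varepsilon D^2B_0Lx+H_v .
  \]
  Now $T_{31}=0$ and $(T^2)_{31}=1$. So for $j\in J_n$,
  \[
    0\le x_{(j,3)}=\varepsilon2^{-j}\tau_j^2(Lx)_n+O(4^{-j}\tau_j^2).
  \]
  Letting $j\to\infty$ in $J_n$ proves the claim.

  Suppose that $f>0$, $t>0$ and $e^{t(A+\varepsilon B)}f\ge0$. Then
  $x=e^{-tL}f>0$, and the claim gives $L^kx>0$ for all $k$. By the spectral
  theorem,
  \[
    f=\sum_{k\ge0}\frac{t^k}{k!}L^kx\ge x=L^{-1}Lx
    \ge\tfrac12\langle Lx,v\rangle v\gg_v0 .
  \]
  This is impossible for $f=e_n$. \qed
\end{example}

\section{Perturbation theorems for eigenvectors and domains}
\label{sec:eigen}

In this section (P) holds with $\spb(A)=0$, and $P=v\otimes\varphi$. We start
with a standard consequence of spectral perturbation theory.

\begin{lemma}\label{lem:spectral}
  For all sufficiently small real $B\in\calL(E)$ there are $\lambda_B\in\bbR$
  and real $v_B\in E$, $\varphi_B\in E'$ with
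  $\langle\varphi,v_B\rangle=\langle\varphi_B,v_B\rangle=1$ such that
  $e^{-t\lambda_B}e^{t(A+B)}\to v_B\otimes\varphi_B$ in norm as $t\to\infty$.
  Moreover, $(\lambda_B,v_B,\varphi_B)\to(0,v,\varphi)$ as $\|B\|\to0$.
\end{lemma}

\begin{proof}
  The number $1$ is an algebraically simple eigenvalue of $e^A$, and the rest of
  the spectrum lies in a disc $|z|<r<1$. Since $e^{A+B}\to e^A$ in norm, the
  spectrum of $e^{A+B}$ outside this disc is, for small $B$, one algebraically
  simple eigenvalue. It tends to $1$, and its spectral projection $P_B$ is real
  and tends to $P$ \cite[Section~IV.3]{Kato}. As $P_B$ commutes with the
  semigroup, $e^{t(A+B)}P_B=e^{t\lambda_B}P_B$ with real $\lambda_B\to0$. On
  $\ker P_B$ the growth bound is at most $\log r<\lambda_B$. Take
  $v_B=P_Bv/\langle\varphi,P_Bv\rangle$ and $\varphi_B=P_B'\varphi$.
\end{proof}

In general $v_B\notin E_v$, so the right ideal for the perturbed problem is
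$E_{v_B}$. The next proposition finds it from a one-sided estimate. Combining
one-sided resolvent estimates with domination of $D(A^m)$ is an idea from
\cite{AGunif}.

\begin{proposition}\label{prop:two}
  Let $D(A^2)\subseteq E_v$, $\mu>0$ and $C\ge0$. For every sufficiently small
  real $B$ which satisfies
  \begin{equation}\label{eq:one-sided}
    \Res(\mu,A)Bx\ge-C\|B\|\|x\|v\qquad(x\ge0),
  \end{equation}
  we have $v_B\ge\frac14v$ and $D((A+B)^2)\subseteq E_{v_B}$.
\end{proposition}

\begin{proof}
  Put $R=\Res(\mu,A)$. We may assume $\|RB\|\le\frac12$ and
  $6C\|B\|\|v\|\le\frac12$. Let $N=(I-RB)^{-1}$ and $v\le h\le3v$. The iterates
  $x_0=0$, $x_{k+1}=h+RBx_k$ have norm at most $6\|v\|$ and converge to $Nh$. By
  \eqref{eq:one-sided}, $x_k\ge0$ implies $x_{k+1}\ge\frac12v$. So
  $Nh\ge\frac12v$. Taking $h=v$ and $h=2v\pm g/\|g\|_v$ gives
  \begin{equation}\label{eq:N}
    Nv\ge\tfrac12v,\qquad|Ng|\le2\|g\|_vNv\quad\text{for real }g\in E_v .
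  \end{equation}
  The eigenvalue equation reads $v_B=R(\mu-\lambda_B+B)v_B$. Hence
  \[
    g_B:=(I-RB)v_B=(\mu-\lambda_B)Rv_B
    =(\mu-\lambda_B)R^2(\mu-\lambda_B+B)v_B .
  \]
  Since $R^2\in\calL(E,E_v)$, we have $g_B\to\mu^2R^2v=v$ in $E_v$ as
  $\|B\|\to0$. Once $\|g_B-v\|_v\le\frac14$, \eqref{eq:N} yields
  $v_B=Ng_B\ge\frac12Nv\ge\frac14v$.

  If $x\in D((A+B)^2)$, then $(I-RB)x=R(\mu-A-B)x\in D(A^2)\subseteq E_v$. By
  \eqref{eq:N}, $x\in E_{Nv}\subseteq E_{v_B}$.
\end{proof}

\begin{proposition}\label{prop:max}
  Suppose that, for some $c>0$,
  \begin{equation}\label{eq:max}
    \Res(\lambda,A)f\ge0\quad\text{whenever }f\ge0,\ \lambda>0\text{ and }
    \lambda\|f\|\le c\langle\varphi,f\rangle .
  \end{equation}
  Then the following holds for all sufficiently small $B\ge0$.
  \begin{enumerate}[\upshape (a)]
  \item $v_B\ge0$, and $\langle\psi,v_B\rangle>0$ whenever $\psi\ge0$ and
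    $\langle\psi,v\rangle>0$.
  \item If $B$ has finite rank and $D(A^n)\subseteq E_v$, then $v_B\gg_v0$ and
    $D((A+B)^n)\subseteq E_{v_B}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The function $W(z)=\Res(z,A)-z^{-1}P$ is holomorphic near $0$, with
  $PW(z)=0$ and $W(z)(z-A)=I-P$ on $D(A)$. Let $Z$ be the set of real $x$ with
  $\langle\varphi,x\rangle=1$ and $\|x-v\|\le1$. For small $B$,
  \[
    \Phi(x)=v+W(\langle\varphi,Bx\rangle)Bx
  \]
  is a strict contraction of $Z$ into itself, and $v_B\in Z$. Put $g=Bv_B$ and
  $\lambda=\lambda_B$. Applying $\varphi$ and $W(\lambda)$ to
  $(\lambda-A)v_B=g$ shows that $\lambda=\langle\varphi,g\rangle$ and
  $\Phi(v_B)=v_B$.

  Let $0\le x\in Z$. If $Bx=0$, then $\Phi(x)=v$. Otherwise
  $\nu=\langle\varphi,Bx\rangle>0$ and $\Phi(x)=\Res(\nu,A)Bx$, which is
  positive by \eqref{eq:max} once $\|Bx\|\le c$. So the non-empty closed set
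  $Z\cap E_+$ is invariant, and $v_B\ge0$.

  If $g=0$, then $v_B=v$, so $B$ vanishes on $E_v$ and $B=0$. We may thus assume
  $g>0$ and $\lambda>0$. Put $M=\sup_t\|e^{tA}\|$ and
  $Q=2\lambda\Res(2\lambda,A)$. The operator $Q^k$ is the average of $e^{tA}$
  against a Gamma distribution with shape parameter $k$. Hence $\|Q^k\|\le M$
  and $Q^k\to P$.

  For small $B$ we have $2M\|g\|<c$. Then
  $2\lambda M\|h\|\le c\langle\varphi,h\rangle$ for all $h\ge0$ close to $g$. As
  $Q'\varphi=\varphi$, induction with \eqref{eq:max} gives $Q^kh\ge0$ for these
  $h$ and all $k$. Moreover,
  \begin{equation}\label{eq:series}
    v_B=\Res(\lambda,A)g=\lambda^{-1}\sum_{k\ge1}2^{-k}Q^kg .
  \end{equation}
  All terms are positive and $Q^kg\to\lambda v$, which proves (a).

  In case (b), $Q^n\in\calL(E,E_v)$. So $Q^kg\to\lambda v$ in $E_v$, and
  \eqref{eq:series} gives $v_B\gg_v0$. As $B$ has finite rank and $E_v$ is
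  dense, $BE=BE_v\subseteq E_g$. For real $h\in BE$ and small $\delta>0$, the
  vectors $g\pm\delta h$ are thus positive and close to $g$. Therefore
  \[
    \delta|Q^kh|\le Q^kg\le2^k\lambda v_B\qquad(k\geq 1).
  \]
  Let $x\in D((A+B)^n)$, $x_k=(2\lambda-A-B)^kx$ and $R=\Res(2\lambda,A)$. Then
  $x_k=RBx_k+Rx_{k+1}$, and so
  $x=\sum_{k=1}^nR^kBx_{k-1}+R^nx_n\in E_{v_B}$.
\end{proof}

\begin{remark}\label{rem:dual}
  Both proofs apply equally to $A'$ and $B'$, with the roles of $v$ and
  $\varphi$ exchanged. For Proposition~\ref{prop:max} one rescales $\varphi_B$
  so that $\langle\varphi_B,v\rangle=1$. Density of $E_v$ is replaced by
  weak$^*$-density of $E'_\varphi$, which suffices since $B'$ is
  weak$^*$-continuous. The dual of (a) shows that $\varphi_B$ is strictly
  positive.
\end{remark}

If the resolvent is positive, an interpolation inequality can replace
$D(A^2)\subseteq E_v$. The iteration below is in the spirit of Coulhon's
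extrapolation argument, which is also used in \cite{AM}.

\begin{proposition}\label{prop:interpolation}
  Let the semigroup be analytic, $\mu>0$ and $R=\Res(\mu,A)\ge0$. Suppose that
  there are $C,p\ge0$ with
  \begin{equation}\label{eq:interpolation}
    R^2f\le\eta Rf+C\eta^{-p}\|f\|v\qquad(f\ge0,\ 0<\eta\le1).
  \end{equation}
  If $B\ge0$, $\|B\|\|R\|<1$ and $A+B$ has an eigenvector $y\gg_v0$, then
  $e^{t(A+B)}E\subseteq E_y$ for all $t>0$.
\end{proposition}

\begin{proof}
  Let $L=\mu-A-B$, $N=\sum_a(RB)^a$ and $K=L^{-1}=NR\ge0$. Then $Ly=my$ with
  $m>0$. Since $(I-RB)y=mRy\gg_v0$, we have $Nv\in E_y$.

  In $K^2f=\sum_{a,b\ge0}(RB)^aR^2(BR)^bf$, apply \eqref{eq:interpolation} to
  $(BR)^bf$ with $\eta/(2(b+1)^2)$ in place of $\eta$. We have
  $\sum_a(RB)^aR(BR)^b\le K$ and $\sum_b(b+1)^{2p}\|BR\|^b<\infty$. Hence
  \[
    K^2f\le\eta Kf+C_1\eta^{-p}\|f\|y\qquad(f\ge0,\ 0<\eta\le1).
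  \]
  Let $x\in e^{t(A+B)}E$ and $x_k=L^{2k}x$. By analyticity,
  $\|x_k\|\le c^{k+1}(k!)^2$ for some $c>0$. Choose $\delta\in(0,1]$ with
  $\delta c\|K\|<1$. Apply the last inequality to $f=|x_{k+1}|$ with
  $\eta=\delta/(k+1)^2$, and use $|x_k|\le K^2|x_{k+1}|$ and $Ky=y/m$. By
  induction,
  \[
    |x|\le\frac{\delta^n}{(n!)^2}K^n|x_n|
    +C_1\delta^{-p}\sum_{k<n}\frac{\delta^k(k+1)^{2p}}{m^k(k!)^2}\|x_{k+1}\|\,y .
  \]
  As $n\to\infty$ the first term tends to $0$. The series converges because
  $1/m\le\|K\|$. So $x\in E_y$.
\end{proof}

\section{Perturbation theorems for semigroups}
\label{sec:semigroups}

\subsection{Qualitative results}

The generators of eventually strongly positive matrix semigroups form an open
set \cite[Proposition~4.6]{DG}. Our first result identifies what corresponds to
this set in infinite dimensions. It involves no sign or invariance condition on
$B$, and no positivity assumption on the resolvent.

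\begin{theorem}\label{thm:real}
  For a real, stably differentiable semigroup $(e^{tA})_{t\ge0}$ the following
  assertions are equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $(e^{t(A+B)})_{t\ge0}$ is individually eventually positive for all
    sufficiently small real $B$ of finite rank.
  \item $(e^{t(A+B)})_{t\ge0}$ is uniformly eventually positive for all
    sufficiently small real $B\in\calL(E)$.
  \item $\spb(A)$ is a dominant pole with spectral projection $v\otimes\varphi$,
    where $v,\varphi\ge0$, $D(A)\subseteq E_v$ and $D(A')\subseteq E'_\varphi$.
  \end{enumerate}
  If they hold, the semigroups in {\upshape(ii)} may be taken uniformly
  eventually strongly positive with respect to $v$.
\end{theorem}

\begin{proof}
  Clearly (ii) implies (i), and (i) implies (iii) by
  Theorem~\ref{thm:necessary}. Assume (iii) with $\spb(A)=0$. The semigroup is
  eventually norm continuous, so (P) holds. Since $\Res(1,A)\in\calL(E,E_v)$,
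  every real $B$ satisfies \eqref{eq:one-sided} with a fixed constant, and
  likewise for the duals. For small $B$, Proposition~\ref{prop:two} and its dual
  give $v_B\ge\frac14v$, $\varphi_B\ge\frac14\varphi$,
  $D((A+B)^2)\subseteq E_{v_B}$ and $D((A'+B')^2)\subseteq E'_{\varphi_B}$. By
  Lemma~\ref{lem:spectral} and stable differentiability, (F4) applies to $A+B$.
\end{proof}

\begin{examples}
  (a) On $L^2(\bbR^d/\bbZ^d)$ with $d\in\{2,3\}$, let $J$ be translation by
  $(\frac12,0,\dots,0)$ and let $A=(2I+J)\Delta$. Since
  $D(A)=H^2\subseteq L^\infty$, (iii) holds with $v=\varphi=\one$. With
  $R_a=(\lambda-a\Delta)^{-1}$ we have
  $2\Res(\lambda,A)=R_3+R_1+J(R_3-R_1)$. The kernel of $R_3-R_1$ tends to
  $-\infty$ at the origin. So $\Res(\lambda,A)$ is not positive for any
  $\lambda>0$, and the resolvent hypothesis of \cite[Theorem~4.2]{DG} fails.

  (b) The regularity assumption cannot simply be omitted. On $L^2(\bbR/\bbZ)$
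  let $(U_t)$ be the translation group and
  $A=\frac{d}{dx}-I+\one\otimes\one$. Then (iii) and (P) hold, and the semigroup
  is even positive. For $B=-\varepsilon U_{1/2}$, the function $e^{t(A+B)}f$
  differs by a constant from
  \[
    e^{-t}U_t\bigl(\cosh(\varepsilon t)f-\sinh(\varepsilon t)U_{1/2}f\bigr).
  \]
  If $f\ge0$ is unbounded and supported in $(0,\frac12)$, this is unbounded
  below for all $t,\varepsilon>0$.
\end{examples}

We turn to positive perturbations.

\begin{theorem}\label{thm:positive}
  Assume {\upshape(P)}, normalised so that $\spb(A)=0$, and consider these
  assertions:
  \begin{enumerate}[\upshape (i)]
  \item For all sufficiently small $B\ge0$, the semigroup
    $(e^{t(A+B)})_{t\ge0}$ is individually eventually strongly positive with
    respect to $v$.
  \item The same holds for all sufficiently small $B\ge0$ of finite rank.
  \item For all sufficiently small $B\ge0$ of rank $1$, the semigroup
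    $(e^{t(A+B)})_{t\ge0}$ is individually eventually positive.
  \item There is $c>0$ such that, for all $\lambda>0$, $f\in E_+$ and
    $\psi\in E'_+$,
    \[
      \Res(\lambda,A)f\ge0\ \text{ if }\lambda\|f\|\le c\langle\varphi,f\rangle,
      \qquad
      \Res(\lambda,A)'\psi\ge0\ \text{ if }\lambda\|\psi\|\le c\langle\psi,v\rangle .
    \]
  \end{enumerate}
  Then {\upshape(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}.
  Moreover:
  \begin{enumerate}[\upshape (a)]
  \item All four assertions are equivalent if $E_v=E$, or if the semigroup is
    stably differentiable and $D(A^2)\subseteq E_v$.
  \item Assertions {\upshape(ii)--(iv)} are equivalent if the semigroup is
    stably differentiable and $D(A^n)\subseteq E_v$ for some $n$.
  \end{enumerate}
  In the stably differentiable case one may replace ``individually'' by
  ``uniformly'' if in addition $D(A'^{\,2})\subseteq E'_\varphi$ in
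  {\upshape(a)}, or $D(A'^{\,n})\subseteq E'_\varphi$ in {\upshape(b)}.
\end{theorem}

\begin{proof}
  The first two implications are trivial. Assume (iii) for $\|B\|<\varepsilon$.
  Given $f>0$ and $\lambda>0$, put $w=\lambda f/\langle\varphi,f\rangle$. Then
  $F_{w,\varphi}(z)=\lambda/z$. If $\|w\|\|\varphi\|<\varepsilon$,
  Lemma~\ref{lem:rank-one} gives $\Res(\lambda,A)w\otimes\varphi\ge0$, and so
  $\Res(\lambda,A)f\ge0$. The perturbation
  $\lambda\langle\psi,v\rangle^{-1}v\otimes\psi$ gives the dual statement. This
  proves (iv).

  Now assume (iv) and let $B\ge0$ be small. By Remark~\ref{rem:dual},
  $\varphi_B$ is strictly positive.

  (a) Choose $\mu>0$ with $\mu\|v\|\le c/2$. If $f\ge0$ and $\mu\|f\|\le c/2$,
  then (iv) applies to $v+f$ and gives $\Res(\mu,A)f\ge-v/\mu$. By homogeneity,
  \[
    \Res(\mu,A)f\ge-2c^{-1}\|f\|v\qquad(f\ge0).
  \]
  So $B$ satisfies \eqref{eq:one-sided}, and Proposition~\ref{prop:two} yields
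  $v_B\ge\frac14v$ and $D((A+B)^2)\subseteq E_{v_B}$. Thus $A+B$ satisfies (P).
  Under either hypothesis in (a), $e^{t(A+B)}E\subseteq E_{v_B}$ for large $t$.
  Now (F4) gives (i).

  (b) Argue in the same way with Proposition~\ref{prop:max}(b).

  Under the additional assumptions, the dual propositions show that
  $(e^{t(A+B)})'$ maps into $E'_{\varphi_B}$ for large $t$. Then (F4) gives
  uniformity.
\end{proof}

\begin{remark}
  (a) By Example~\ref{ex:sharp}, the exponent $2$ in part (a) cannot be replaced
  by any larger real number. In part (b), ``finite rank'' cannot be replaced by
  ``compact''.

  (b) Assertion (iv) holds if $\Res(\lambda,A)\ge0$ in a right neighbourhood of
  $\spb(A)$. The hypotheses of \cite[Theorems~4.2 and~4.4]{DG} include this.
  They also yield (P) with $v\gg_u0$, since they make the spectral projection
  strongly positive (see the proofs there). So both theorems are special cases
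  of part (a), and the compactness of $B$ in the second one is superfluous.

  (c) On $E=C(K)$ with $K$ compact, $\langle\psi,v\rangle$ is comparable to
  $\|\psi\|$ for $\psi\ge0$. Under (P), stability under small positive
  perturbations is therefore \emph{equivalent} to positivity of
  $\Res(\lambda,A)$ in a right neighbourhood of $\spb(A)$.
\end{remark}

\subsection{Quantitative results}

Let $A$ be real and self-adjoint on an $L^2$-space $H$. Put
$\calK=D(A)\cap H_+$, and take its interior and its boundary $\partial\calK$ in
the real part of $D(A)$ with the graph norm. By the closed graph theorem,
$x\in\calK$ is an interior point if and only if $D(A)\subseteq H_x$.

\begin{theorem}\label{thm:radius}
  Let $\dim H\ge2$, and let $\spb(A)$ be an eigenvalue of $A$ with an
  eigenvector $v>0$. Define
  \[
    r_0=\inf\bigl\{\|Ax-\langle Ax,x\rangle x\|\colon
    x\in\partial\calK,\ \|x\|=1\bigr\}.
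  \]
  \begin{enumerate}[\upshape (a)]
  \item For every real $B\in\calL(H)$ with $\|B\|<r_0$, self-adjoint or not,
    $(e^{t(A+B)})_{t\ge0}$ is uniformly eventually strongly positive with
    respect to $v$.
  \item For every $r>r_0$ there is a real $B$ of finite rank with $\|B\|<r$ for
    which $(e^{t(A+B)})_{t\ge0}$ is not individually eventually positive.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (a) Let $r_0>0$, $\spb(A)=0$ and $\|v\|=1$. If $x$ is a real unit eigenvector
  of $A+B$, then $\|Ax-\langle Ax,x\rangle x\|=\dist(Ax,\bbR x)\le\|B\|$. Hence
  \begin{equation}\label{eq:boundary}
    \text{no eigenvector of $A+B$ lies in $\partial\calK$ if $B$ is real and
    $\|B\|<r_0$.}
  \end{equation}
  In particular $D(A)\subseteq H_v$. By (F3) and self-adjointness, $A$ has
  compact resolvent. Let $-\gamma\le0$ be its second eigenvalue, counting
  multiplicities, with real unit eigenvector $y\perp v$. As $y\notin\calK$, the
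  segment from $v$ to $y$ meets $\partial\calK$. So $\partial\calK$ contains a
  unit vector $av+by$, which gives $r_0\le\gamma|ab|\le\gamma/2$.

  Let $\|B\|<r_0$ and $\theta\in[0,1]$. The spectrum of $A+\theta B$ lies within
  distance $\|B\|<\gamma/2$ of $\sigma(A)$. The spectral projection $P_\theta$
  for the disc $|z|<\gamma/2$ is therefore defined and depends continuously on
  $\theta$ in $\calL(H,D(A))$. So it has rank $1$, and it belongs to a real
  dominant eigenvalue.

  Choose real unit vectors $v_\theta\in P_\theta H$, continuous in $D(A)$, with
  $v_0=v$. By \eqref{eq:boundary} this path never meets $\partial\calK$, so
  $v_1$ is an interior point of $\calK$. The same applies to the leading
  eigenvector of $A+B'$. Thus $A+B$ satisfies assertion (iii) of
  Theorem~\ref{thm:real}, and $v_1\gg_v0$. This proves (a).

  (b) Choose a unit vector $x\in\partial\calK$ such that
  $y=\langle Ax,x\rangle x-Ax$ has norm less than $r$. Then $x$ is an
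  eigenvector of $A_1=A+y\otimes x$. Suppose that $A_1$ satisfied the conclusion
  of Theorem~\ref{thm:necessary}, with projection $v_1\otimes\varphi_1$. Since
  $\langle\varphi_1,x\rangle>0$, the vector $x$ would belong to the eigenvalue
  $\spb(A_1)$. It would then be a positive multiple of the interior point $v_1$,
  which is absurd. So arbitrarily small real perturbations of $A_1$ of finite
  rank violate individual eventual positivity.
\end{proof}

For positive perturbations we obtain the bound of \cite[Theorem~4.9]{DG} under a
much weaker smoothing assumption. Note that \eqref{eq:interpolation} holds with
$p=0$ whenever $D(A^2)\subseteq E_v$ and $R\geq 0$.

\begin{theorem}\label{thm:interpolation}
  Let $(e^{tA})_{t\ge0}$ be analytic and satisfy {\upshape(P)}. Let
  $\mu>\spb(A)$, and suppose that $R=\Res(\mu,A)\gg_v0$ satisfies
  \eqref{eq:interpolation}. Let $B\ge0$.
  \begin{enumerate}[\upshape (a)]
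  \item If $\|B\|$ is sufficiently small, then $(e^{t(A+B)})_{t\ge0}$ is
    individually eventually strongly positive with respect to $v$.
  \item If $E$ is an $L^2$-space, $A$ and $B$ are self-adjoint and
    $\|B\|<\mu-\spb(A)$, then $(e^{t(A+B)})_{t\ge0}$ is uniformly eventually
    strongly positive with respect to $v$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\spb(A)=0$. In both cases $\|B\|\|R\|<1$ and $m:=\mu-\spb(A+B)>0$. Hence
  $K:=\Res(\mu,A+B)\ge R\gg_v0$.

  (a) By Lemma~\ref{lem:spectral}, $(mK)^k\to v_B\otimes\varphi_B$. So this
  projection is positive, and $v_B,\varphi_B\ge0$. From $v_B=mKv_B$ and
  $\varphi_B=mK'\varphi_B$ we see that $v_B\gg_v0$ and that $\varphi_B$ is
  strictly positive. Now apply Proposition~\ref{prop:interpolation} and (F4).

  (b) Proposition~\ref{prop:interpolation} with the zero perturbation, together
  with (F3), shows that $e^{tA}$ is compact for $t>0$. So $K$ is compact. It is
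  also self-adjoint, positive definite and positivity improving. Its largest
  eigenvalue is therefore simple and has a unit eigenvector $y>0$
  \cite[Theorem~XIII.43]{RS}. Then $y=mKy\gg_v0$, and $A+B$ satisfies (P) with
  limit $y\otimes y$. Apply Proposition~\ref{prop:interpolation} and (F4); the
  dual condition follows from self-adjointness.
\end{proof}

\begin{example}
  Let $\Omega\subseteq\bbR^d$ be a smooth bounded domain with Neumann Laplacian
  $\Delta_N$. On $L^2(\Omega)$ put $\Lambda=I-\Delta_N$ and $A=-\Lambda^2$. Then
  (P) holds with $\spb(A)=-1$ and constant $v$. We have
  $D(A)\subseteq L^\infty$ exactly when $d\le7$. By Theorem~\ref{thm:real},
  eventual positivity is stable under small \emph{real} perturbations if and
  only if $d\le7$. The stability theorems for semigroups in \cite{DG} are
  confined to these dimensions. On the other hand,
  \[
    R=\Res(0,A)=\int_0^\infty te^{-t\Lambda}\,dt\gg_{\one}0,\qquad
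    R^2=\frac16\int_0^\infty t^3e^{-t\Lambda}\,dt .
  \]
  Split the second integral at $t=\sqrt\eta$ and use
  $\|e^{-t\Lambda}\|_{L^2\to L^\infty}\le Ce^{-t}(1+t^{-d/4})$. This gives
  \eqref{eq:interpolation} with $p=d/8$. So in \emph{every} dimension,
  $(e^{t(A+B)})_{t\ge0}$ is uniformly eventually strongly positive with respect
  to $\one$ for all self-adjoint $B\ge0$ with $\|B\|<1$.
\end{example}

\section{Appendix: A lemma on rank-$1$ perturbations}

Let $w\in E$, $\psi\in E'$, $F=F_{w,\psi}$ and $z\notin\sigma(A)$. By the
appendix of \cite{DG}, $z\in\sigma(A+w\otimes\psi)$ if and only if $F(z)=1$.
Otherwise
\begin{equation}\label{eq:rank-one}
  \Res(z,A+w\otimes\psi)
  =\Res(z,A)+\frac{\Res(z,A)w\otimes\Res(z,A)'\psi}{1-F(z)} .
\end{equation}

\begin{lemma}\label{lem:rank-one}
  Suppose that $A+w\otimes\psi$ generates an individually eventually positive
  semigroup and that $F(z)=1$ for some $z$ with $\repart z>\spb(A)$. Then $F=1$
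  has a largest real solution $\mu>\spb(A)$, and $\mu\ge\repart z$. If $F$ is
  real on $[\mu,\infty)$, then
  \[
    \Res(\mu,A)w\otimes\Res(\mu,A)'\psi\ge0 .
  \]
\end{lemma}

\begin{proof}
  Put $\mu=\spb(A+w\otimes\psi)$. As $z$ is a spectral value,
  $\mu\ge\repart z$. By (F1), $\mu$ is a spectral value too. Hence $F(\mu)=1$,
  and there is no larger real solution.

  Let $F$ be real on $[\mu,\infty)$. Since $F(\lambda)\to0$ as
  $\lambda\to\infty$, we have $F<1$ on $(\mu,\infty)$. So
  $1-F(\lambda)\sim c(\lambda-\mu)^k$ near $\mu$, with $c>0$ and $k\ge1$. By
  \eqref{eq:rank-one}, $\mu$ is a pole of the perturbed resolvent with leading
  coefficient $c^{-1}\Res(\mu,A)w\otimes\Res(\mu,A)'\psi$. This operator is
  positive by (F2).
\end{proof}

\end{document}
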